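\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}\newcommand{\LL}{\mathbb L}
\newcommand{\cJ}{\mathcal J}\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cS}{\mathcal S}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\Zmot}{Z_{\mathrm{mot}}}\newcommand{\ZP}{Z_{\mathrm{Poin}}}
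\newcommand{\Iess}{I_{\mathrm{ess}}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sol}{Sol}\DeclareMathOperator{\re}{Re}

\title{On the largest pole of zeta functions and the minimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a polynomial defining a singular hypersurface with minimal exponent $\ta$, the strong monodromy conjecture predicts that no non-trivial pole of the motivic or $p$-adic zeta function exceeds $-\ta$. We prove the opposite inequality, unconditionally and in any dimension: there is always a non-trivial pole that is at least $-\ta$. Hence the motivic oscillation index is at most the minimal exponent, and bounds for exponential sums modulo $p^m$ force higher Du~Bois and higher rational singularities. We also give a homological criterion that selects, in any embedded resolution, a component inducing the largest non-trivial pole.
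\end{abstract}

\maketitle

\section*{Introduction}

Each component of an embedded resolution of a hypersurface induces a candidate pole of its motivic and $p$-adic zeta functions, and most candidates cancel. On surfaces one knows exactly which ones survive. This is due to Rodrigues and Veys \cite{RV}, and was extended to arbitrary differential forms by Le\'on-Cardenal, Mart\'in-Morales, Veys and Viu-Sos \cite{LMVV}, who point out how hard the problem becomes in higher dimension. There the general existence results concern the log canonical threshold and the related numbers of \cite{BLSZ}, which are read off from dimensions of contact loci. For rational singularities they only yield the pole $-1$, which is present for smooth hypersurfaces too. In this paper we produce a pole beyond this range.

Let $X\subset\mathbb A^n_\CC$ be Zariski open, and let $f$ be a polynomial whose zero scheme $X_0\subset X$ is singular. The \emph{minimal exponent} $\ta(f)$ is the negative of the largest root of $b_f(s)/(s+1)$, where $b_f$ is the Bernstein--Sato polynomial of $f$ on $X$. The log canonical threshold is $\min\{\ta(f),1\}$, and $\ta(f)>1$ means that $X_0$ has rational singularities, see e.g.~\cite{MP}.

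Denote by $\Zmot(f;s)$ the motivic zeta function, and by $\ZP(f;s)$ its specialization through the virtual Poincar\'e polynomial, under which $\LL$ becomes a variable $q$. A \emph{non-trivial pole} is a pole that remains after multiplying by $1-\LL^{-1-s}$, respectively $1-q^{-1-s}$. Our main result is the following.

\begin{theoremintro}\label{T1}
The zeta function $\ZP(f;s)$ has a non-trivial pole $s_0$ with
\[ s_0\ \geq\ -\ta(f). \]
Consequently, the same holds for the Hodge and the motivic zeta function of $f$.
\end{theoremintro}

For $\ta(f)\le1$ the pole is minus the log canonical threshold, and the statement is essentially known, compare \cite{CMN}. For $\ta(f)>1$ it is a partial converse to the strong monodromy conjecture. That conjecture says that poles are roots of $b_f$, but not that any root is a pole. By Theorem~\ref{T1}, if it holds for the largest non-trivial pole, then this pole is \emph{exactly} $-\ta(f)$. We do not prove that case of the conjecture. The corresponding equality for the Archimedean zeta function is due to Davis, L\H{o}rincz and Yang \cite{DLY}, and we use it.

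Theorem~\ref{T1} is false for the topological zeta function. For $x_1^3+x_2^3+x_3^3+x_4^3+x_5^6$, the only non-trivial motivic pole is $-\ta(f)=-3/2$, and it disappears on the topological level, see \cite[Example 2.10]{ACLM}.

To locate the pole, fix an embedded resolution with components $E_i$ and numerical data $(N_i,\nu_i)$, $i\in I$. In Section~\ref{S2} we consider cohomology groups $H_m^d$, which underlie the sum of all primitive exponential sums of $f$ modulo $\theta^m$. Letting the base points of two jets collide gives a product $H_m^d\otimes H_{m'}^{d'}\to H_{m+m'}^{d+d'}$. The arcs transversal to $E_i$ define a class in $H_{N_i}^{2\nu_i}$, and we call $E_i$ \emph{essential} if this class is not nilpotent. Put
\[ \sigma=\min\{\nu_i/N_i \mid E_i\text{ is essential}\}. \]

\begin{theoremintro}\label{T2}
Essential components exist, and $-\sigma$ is the largest non-trivial pole of $\ZP(f;s)$. Moreover,
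\[ \sigma=\min\Big\{\frac d{2m}\ \Big|\ m\ge2,\ H_m^d\neq0\Big\}\ \le\ \ta(f). \]
\end{theoremintro}

Theorem~\ref{T1} follows at once. The displayed formula is an analogue of Musta\c t\u a's description of the log canonical threshold by dimensions of jet schemes \cite{Mus}. The inequality is a form of the lower bound for $\ta(f)$ by numerical data in \cite{MP} that no longer depends on the resolution.

The proof of Theorem~\ref{T2} starts from a Koszul complex built on the classes of all the $E_i$. This complex is acyclic, and it stays acyclic when the inessential classes are omitted. We use this twice. First, a family of discs meeting only essential components allows us to extend $f^s$ across $X_0$ as if the other components did not exist. This gives $\sigma\le\ta(f)$. Second, Smith theory for $p$ points colliding symmetrically gives $H_m^d=0$ for $d<2\sigma m$. After that, no cancellation can occur in the leading weight of the zeta function.

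Several ingredients have earlier models. The collision of jets is the factorization structure of arc spaces, see \cite{KV}. Our product is modelled on the pair-of-pants product in Floer theory, whose leading term along a normal crossing divisor was computed by Ganatra and Pomerleano \cite{GP}. The filtration of contact loci by a relatively ample divisor is that of \cite{BFLN}, following McLean \cite{McL}. The symmetric collision is Steenrod's construction, in the form used by Seidel \cite{Sei} and Lonergan \cite{Lon}.

Finally, we turn to arithmetic. For a $p$-adic field $K$ with residue field $\FF_q$ and standard additive character $\psi$, put
\[ Z_K(f;s)=\int_{\cO_K^n}|f|^s\,|dx|,\qquad S_K(\lambda)=\int_{\cO_K^n}\psi(\lambda f)\,|dx|. \]

\begin{theoremintro}\label{T3}
Let $f\in\ZZ[x_1,\dots,x_n]$ define a singular hypersurface in $\mathbb A^n_\CC$. For almost all primes $p$ there is a finite unramified extension $K/\QQ_p$ such that $(1-q^{-1-s})Z_K(f;s)$ has a real pole $s_0\ge-\ta(f)$. For this $K$ there is $c>0$ such that
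\[ |S_K(\lambda)|\ \ge\ c\,|\lambda|^{-\ta(f)} \]
for an unbounded set of $\lambda\in K$.
\end{theoremintro}

Cluckers, Musta\c t\u a and Nguyen \cite{CMN} proposed to compare their motivic oscillation index with the minimal exponent. Theorem~\ref{T3} shows that the former is at most the latter.

It also gives an arithmetic criterion for mild singularities. Suppose that $S_K(\lambda)=O_K(|\lambda|^{-\beta})$ for all unramified $K$ over infinitely many primes. Then $\ta(f)\ge\beta$. So $X_0$ is $k$-Du~Bois if $\beta\ge k+1$, and $k$-rational if $\beta>k+1$, by \cite{MOPW,MP2}.

The paper is organized as follows. Section~\ref{S1} fixes notation. In Section~\ref{S2} we construct the product and state the acyclicity theorem, whose proof is deferred to Section~\ref{S6}. The inequality $\sigma\le\ta(f)$ is proved in Section~\ref{S3}. We complete the proof of Theorem~\ref{T2} in Section~\ref{S4}, and prove Theorem~\ref{T3} in Section~\ref{S5}.

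\section{Zeta functions and contact loci}\label{S1}

We recall here the zeta functions involved and the facts about arcs that we need.

\begin{setting}\label{set}
Let $X$, $f$ and $X_0$ be as in the introduction; $X_0$ may be non-reduced. Fix a projective embedded resolution $h\colon Y\to X$ of $X_0$ that is an isomorphism over $X\setminus X_0$. Write
\[ \operatorname{div}(f\circ h)=\sum_{i\in I}N_iE_i,\qquad K_{Y/X}=\sum_{i\in I}(\nu_i-1)E_i, \]
and $E_S^\circ=\bigcap_{i\in S}E_i\setminus\bigcup_{i\notin S}E_i$ for $S\subset I$.
\end{setting}

\subsection{Contact loci}
A \emph{jet of level $D$} is an element $x\in(\CC[\theta]/\theta^D)^n$ with $x(0)\in X$. We identify a cylinder of arcs with its image at any large level.

For $k\in\ZZ_{\ge0}^I$, let $C_k$ be the set of arcs whose lift to $Y$ has order $k_i$ along $E_i$ for all $i$. It is empty or a cylinder of codimension $\langle k,\nu\rangle=\sum k_i\nu_i$. If $e_i$ is the $i$th unit vector and $\ell\ge1$, then $C_{\ell e_i}$ is irreducible. For a non-zero ideal $\mathfrak a$, the codimension of $\{\ord\mathfrak a\ge j\}$ tends to infinity with $j$. See \cite{ELM} for these facts.

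\subsection{Motivic zeta function}
Let $\mu$ be the motivic measure, which gives mass $[C]\LL^{-nD}$ to a set $C$ of jets of level $D$. With $T=\LL^{-s}$ one has, by \cite{DL},
\begin{equation}\label{DLf}
\Zmot(f;s)=\sum_{m\ge0}\mu(\ord f=m)\,T^m=\LL^{-n}\sum_{S\subset I}[E_S^\circ]\prod_{i\in S}\frac{\LL-1}{\LL^{\nu_i+N_is}-1}.
\end{equation}
We obtain $\ZP(f;s)$ by applying
\[ \chi_q(V)=\sum_{d,w}(-1)^d\dim\Gr^W_wH^d_c(V,\QQ)\,q^{w/2}. \]
It is a rational function of $T=q^{-s}$, and $s_0$ is called a pole if $T=q^{-s_0}$ is one. Since $\chi_q$ factors through the Hodge polynomial, such a pole is also a pole of the Hodge and motivic zeta functions, see \cite{RV}.

\subsection{Archimedean zeta function}
For a test function $\varphi$ on $X$, the integral $Z_\CC(\varphi;s)=\int|f|^{2s}\varphi$ extends meromorphically to $\CC$, with poles of order at most $n$.

\begin{theorem}[{\cite[Theorem 1.1]{DLY}}]\label{DLY}
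For some $\varphi$, the function $Z_\CC(\varphi;s)/\Gamma(s+1)$ has a pole at $s=-\ta(f)$.
\end{theorem}

\section{Colliding jets}\label{S2}

In this section we define the groups $H_m$, their product and the associated Koszul complexes. Coefficients lie in a field $\Bbbk$, which is $\QQ$ unless stated otherwise. \emph{Chains} are locally finite subanalytic chains. They form a complex of soft sheaves computing Borel--Moore homology \cite[\S9.2]{KS}.

\subsection{Configurations}
A \emph{configuration} is a finite set $A$ of marked points. Each $a\in A$ has an \emph{order} $m_a\ge1$, a \emph{level} $D_a\ge m_a$ and an \emph{end} $\tau_a\in\CC$. Either $\tau_a=0$, and then $a$ is \emph{frozen}, or $|\tau_a|=1$. The non-zero ends are distinct. We also fix an integer $l\ge0$, which is $0$ except in Section~\ref{S42}, and put $m(A)=\sum m_a-l$.

The point $a$ moves on the segment $[0,\tau_a]$. For $t\in\prod_a[0,\tau_a]$ put
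\[ P_t=\prod_a(\theta-t_a)^{m_a},\qquad Q_t=\prod_a(\theta-t_a)^{D_a}. \]
Let $\cJ_A$ be the space of triples $(t,x,z)$ with $x\in(\CC[\theta]/Q_t)^n$ and $z\in\CC[\theta]/Q_t$, such that $x(t_a)\in X$ and $z(t_a)\ne0$ for all $a$. We represent $x$ and $z$ by polynomials of degree less than $\deg Q_t$. Define
\[ F_A=\sum_{\theta\in\CC}\Res\ f(x)\,\frac{z\,\theta^l\,d\theta}{P_t},\qquad \cE_A=\{\re F_A\ge0\}\subset\cJ_A. \]
The function $F_A$ is a polynomial in $t$ and the coefficients of $x$ and $z$. Let $V(A)$ be the complex of chains on $\cE_A$, where a chain of dimension $2(n+1)\sum D_a-d$ has degree $d$. In particular $V(\emptyset)=\Bbbk$.

For one frozen point of order $m$ and $l=0$, we write $\cJ_m$, $F_m$ and $\cE_m$. Thus $F_m$ is the coefficient of $\theta^{m-1}$ in $zf(x)$. We define
\begin{equation}\label{Hm}
H_m^d:=H^d(V(A))=H^d(\cJ_m,\{\re F_m<0\})=H^d(\cJ_m,\{F_m=-1\}).
\end{equation}
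The first equality is Poincar\'e duality, and the second holds because $F_m$ is linear in $z$.

Raising a level replaces each space by an affine bundle over it. Pull-back of chains is then a quasi-isomorphism that commutes with all operations below. So we take the levels as large as needed.

If $A$ has a frozen point, we put $\ev(t,x,z)=x(0)$ and allow two \emph{variants}. We may restrict to $\ev^{-1}(U)$ for an open set $U\subset X(\CC)$, which turns $V(A)$ into a complex of sheaves on $X$. We may also take coefficients in the pull-back by $z(0)$ of a local system $\cL$ on $\CC^*$.

For $r>0$, the \emph{rescaling} $(t,x,z)\mapsto(rt,x(\theta/r),z(\theta/r))$ multiplies $F_A$ by a positive number. It preserves $x(0)$, $z(0)$ and all orders of vanishing at marked points.

\begin{lemma}\label{special}
Let $\mathcal Z\subset\cE_A$ be locally closed and invariant under rescaling, wherever this is defined. Then the inclusion of the fibre of $\mathcal Z$ over $t=0$ is an isomorphism on Borel--Moore homology. In particular $H^d(V(A))=H^d_{m(A)}$ if $m(A)\ge1$. The same holds in the variants, and when the moving points range over the closed unit disc.
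\end{lemma}

\begin{proof}
Rescaling identifies the complement of the fibre with the product of $(0,1]$ and the part where $\max|t_a|=1$. The interval $(0,1]$ has no Borel--Moore homology.
\end{proof}

So freezing some of the points at $0$ does not change the cohomology.

\begin{lemma}\label{linear}
The part of $\cE_m$ where $\ord f(x)<m-1$ has no Borel--Moore homology. This remains true in the variants and after imposing any locally closed condition on $x$.
\end{lemma}

\begin{proof}
Where $\ord f(x)=j<m-1$, the function $F_m$ is affine in the coefficient of $\theta^{m-1-j}$ of $z$, with non-zero slope. So this stratum is a product with a closed half-plane.
\end{proof}

\subsection{Insertion of cycles and essential components}
Let $b\notin A$ be a further point, and suppose that $t_b$ differs from $0$ and from all $t_a$. The Chinese remainder theorem splits $(t,x,z)$ into $t_b$, a point of $\cJ_A$ and a point of $\cJ_{m_b}$. On the last factor we use the coordinate $\theta/t_b-1$. On each factor we multiply $z$ by the unit that keeps the differential $z\theta^ld\theta/P_t$ unchanged. Then
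\begin{equation}\label{CRT}
F_{A\cup b}=F_A+F_{m_b}.
\end{equation}
Taking $t_b=\tau_b$, we get a closed embedding $\cE_A\times\cE_{m_b}\subset\cE_{A\cup b}$. Hence a cycle $\xi$ of degree $d$ on $\cE_{m_b}$ defines a chain map
\[ V(A)\longrightarrow V(A\cup b)[d],\qquad c\longmapsto c\times\xi, \]
which we call the \emph{insertion} of $\xi$ at $b$.

The splitting for two further points does not depend on their order. So two insertions commute as soon as one of the cycles has even degree. The splitting preserves $x(0)$ and multiplies $z(0)$ by a constant. After choosing a logarithm of this constant, insertion is therefore defined in the variants too. By Lemma~\ref{special}, insertion induces the product $H_m\otimes H_{m_b}\to H_{m+m_b}$.

For $i\in I$ and $\ell\ge1$, let
\[ \gamma_{i,\ell}=\{(x,z)\in\cJ_{\ell N_i}\mid x\in\overline{C_{\ell e_i}}\}. \]
This is an algebraic cycle of degree $2\ell\nu_i$ on which $F_{\ell N_i}$ vanishes. It is invariant under scaling $\theta$ and under multiplying $z$ by units. Inserting $k$ copies of $\gamma_{i,1}$ into the empty configuration gives a class $\gamma_i^k\in H^{2k\nu_i}_{kN_i}$.

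\begin{defi}
The component $E_i$ is \emph{essential} if $\gamma_i^k\neq0$, with rational coefficients, for all $k\ge1$. We denote by $\Iess$ the set of such $i$ and put $\sigma=\min_{i\in\Iess}\nu_i/N_i$, with $\min\emptyset=\infty$.
\end{defi}

Call $\Bbbk$ \emph{good} if for every $i\notin\Iess$ some $\gamma_i^k$ vanishes with coefficients in $\Bbbk$. These classes are integral. So every field of characteristic $0$ is good, and so is $\FF_p$ for large $p$.

\begin{lemma}\label{nil}
If $\gamma_i^k=0$ with coefficients in $\Bbbk$, then inserting $\gamma_{i,1}$ successively $k$ times gives the zero map $H_m\to H_{m+kN_i}$, also in the variants.
\end{lemma}

\begin{proof}
By Lemma~\ref{special} we may let the $k$ new points range over the unit disc. Moving the places of insertion along paths, keeping them distinct and non-zero, gives a homotopy. So we may insert at $\frac12+\frac14\tau_j$ instead of $\tau_j$. In the twisted case this changes the map at most by a monodromy automorphism.

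Let $B$ be the configuration of the new points. As in \eqref{CRT}, the space over the positions $\frac12+\frac14t_j$, $t_j\in[0,\tau_j]$, contains $\cE_m\times\cE_B$. Our map is now the product with a cycle on $\cE_B$ that represents $\gamma_i^k$, and this cycle is a boundary.
\end{proof}

\subsection{Koszul complexes}\label{S23}
Choose integers $\ell_i\ge1$ and put $m_i=\ell_iN_i$. Regard each $i\in I$ as a moving point of order $m_i$, and let $o$ be a frozen point of order $m$. For $J\subset I$, the complexes $V(\{o\}\cup S)$ with $S\subset J$ form a commutative cube under insertion of the $\gamma_{i,\ell_i}$. Let $\cK_J(m)$ be its total complex, where $V^d(\{o\}\cup S)$ has degree $d-2\sum_{i\in S}\ell_i\nu_i+|S|$. For $i\notin J$, Lemma~\ref{special} gives a distinguished triangle
\begin{equation}\label{tri}
\cK_{J\cup i}(m)\longrightarrow\cK_J(m)\longrightarrow\cK_J(m+m_i)[2\ell_i\nu_i]\xrightarrow{\,+1\,}.
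\end{equation}

The next result is proved in Section~\ref{S6}.

\begin{theorem}\label{acyc}
For any $\Bbbk$, $\cL$, $\ell_i$ and ends, the complex of sheaves $\cK_I(m)$ is acyclic if $m\ge2$, and $\cK_I(1)$ has acyclic stalks at the points of $X_0$.
\end{theorem}

\begin{cor}\label{ess}
If $\Bbbk$ is good, the same holds for $\cK_{\Iess}(m)$.
\end{cor}

\begin{proof}
Take $\ell_i=1$ for $i\notin\Iess$, and remove these indices one at a time. Assume the statement for $J\cup i$, with $i\notin\Iess$. By \eqref{tri}, the maps $\cK_J(m)\to\cK_J(m+N_i)[2\nu_i]$ are isomorphisms on cohomology, over any $U$, for all $m\ge2$.

These maps respect the filtration by $|S|$. By Lemma~\ref{nil}, for some $k$ a composition of $k$ of them vanishes on the cohomology of the graded pieces. Hence a composition of $k(|J|+1)$ of them vanishes on cohomology. So $\cK_J(m)$ is acyclic for $m\ge2$, and then \eqref{tri} gives $\cK_J(1)\cong\cK_{J\cup i}(1)$.
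\end{proof}

\section{Essential components and the minimal exponent}\label{S3}

The purpose of this section is to prove the following result.

\begin{theorem}\label{soft}
One has $\sigma\le\ta(f)$. In particular $\Iess\ne\emptyset$.
\end{theorem}

Fix a real number $\alpha$ with $0<\alpha<\sigma$, and put
\[ \Lambda=\CC[s]/(s+\alpha)^n,\qquad \varepsilon=e^{2\pi\sqrt{-1}\,s}-1\in\Lambda. \]
Take $\Bbbk=\CC$, and let $\cL$ be the rank one $\Lambda$-local system spanned by the branches of $z^s$. Thus $z^{-s}$ is a single-valued smooth section of the flat bundle attached to $\cL$.

For $i\in\Iess$, choose $\ell_i$ so large that
\begin{equation}\label{large}
\ell_i(\nu_i-\alpha N_i)>3,
\end{equation}
and that there are distinct ends with $(-\tau_i)^{m_i}=1$. We work with the complex of sheaves $\cK=\cK_{\Iess}(1)$. Let $\iota\colon X_0\to X$ and $j\colon X\setminus X_0\to X$ be the inclusions.

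\subsection{Passing to differential forms}
For $S\subset\Iess$, let $\cE'_S\subset\cE_{\{o\}\cup S}$ be the closed subset where
\[ f(x(\theta))=u(\theta)\prod_{i\in S}(\theta-t_i)^{m_i} \]
for a polynomial $u$. On this set
\[ F_{\{o\}\cup S}=z(0)u(0),\qquad f(x(0))=w\,u(0),\qquad\text{where } w=\prod_{i\in S}|t_i|^{m_i}. \]
By Lemmas~\ref{special} and~\ref{linear}, we may compute $\cK$ with chains on the $\cE'_S$.

Split $\cE'_S$ into the closed part $u(0)=0$ and the open part $\cE^\circ_S$ where $u(0)\ne0$. Insertions preserve $z(0)$ and $u(0)$. So we obtain a triangle $\cK^{\rm cl}\to\cK\to\cK^\circ$.

On the closed part we can rotate $z$ through a full circle. Sweeping chains along this rotation commutes with the insertions, since the $\gamma_{i,\ell_i}$ are invariant. It is a homotopy between the identity and the monodromy of $\cL$. Hence $\varepsilon$ is the zero endomorphism of $\cK^{\rm cl}$ in the derived category. Since $\iota^*\cK=0$ by Corollary~\ref{ess},
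\begin{equation}\label{killed}
\varepsilon=0\quad\text{on }\iota^*\cK^\circ.
\end{equation}

We now dualize. Let $\cL^\vee$ be the $\CC$-dual of $\cL$. The germs along $\cE_S^\circ$ of smooth $\cL^\vee$-valued forms on the ambient affine space give a soft resolution of $\cL^\vee$. Let $\cA_S$ be its direct image with proper supports under $\ev$.

The transpose of the insertion at $i$ is the map $\cA_{S\cup i}\to\cA_S$ that restricts a form to $t_i=\tau_i$ and integrates it along $\gamma_{i,\ell_i}$. Let $\cA$ be the total complex of this cube. It is constructible, because all spaces and maps are semialgebraic. Integration over chains identifies $\cK^\circ$ with a shift of its Verdier dual. So \eqref{killed} says that $\varepsilon=0$ on $\iota^!\cA$. Equivalently for our purposes,
\begin{equation}\label{factor}
\varepsilon\colon\cA\to\cA\quad\text{factors through }\cA\to Rj_*j^*\cA.
\end{equation}

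Over $X\setminus X_0$ all $t_i$ are non-zero. So $\cE^\circ_S$ is a product with $(0,1]^S$ there, and $j^*\cA_S$ is acyclic for $S\ne\emptyset$. A fibre of $\cE_\emptyset^\circ\to X\setminus X_0$ is the product of an affine space and a closed half-plane minus the origin. Its compactly supported cohomology is detected by integration over
\[ \cW_\emptyset=\{z(0)f(x(0))\in\mathbb R_{>0}\}. \]
After a shift, $j^*\cA$ is therefore the local system $\cS=(1/f)^*\cL^\vee$. This is the sheaf of holomorphic solutions of the connection $(\cO_X\otimes\Lambda)f^s$ on $X\setminus X_0$. Evaluating a solution at $f^s$ gives a map $e\colon\cS\to\cO_{X\setminus X_0}$.

\subsection{A family of discs}
Using the splitting \eqref{CRT} where all $t_i\ne0$, consider the chain
\[ \cW_\emptyset\times\prod_{i\in S}\big((0,\tau_i]\times\gamma_{i,\ell_i}\big). \]
Let $\cW_S$ be its closure in $\cE_S^\circ$. Then
\begin{equation}\label{bdry}
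\partial\cW_S=\sum_{i\in S}\pm\,\cW_{S\setminus i}\times\gamma_{i,\ell_i}\ +\ (\text{a chain in }\{w=0\}).
\end{equation}
The numbers $\nu_i$ enter through the following computation. Write $dx=dx_1\wedge\dots\wedge dx_n$.

\begin{lemma}\label{jac}
There is a polynomial $n$-form $\eta$ on the ambient space such that, on $\cW_S$,
\[ \ev^*dx=\eta\prod_{i\in S}t_i^{\ell_i\nu_i-1}. \]
\end{lemma}

\begin{proof}
Put $\omega(\theta)=dx_1(\theta)\wedge\dots\wedge dx_n(\theta)$, where $d$ acts on the parameters and not on $\theta$. This is a polynomial in $\theta$ whose coefficients are polynomial forms.

Near a general point of $\cW_S$ and for $\theta$ near $t_i$, the disc $x(\theta)$ lifts to a disc $y(\theta)$ in $Y$ that depends analytically on the parameters. Choose coordinates on $Y$ with $E_i=\{y_1=0\}$. Then $y_1(\theta)$ is $(\theta-t_i)^{\ell_i}$ times a unit, so $dy_1(\theta)$ is divisible by $(\theta-t_i)^{\ell_i-1}$. Since $h^*dx$ is a unit times $y_1^{\nu_i-1}dy$, the restriction of $\omega(\theta)$ to $\cW_S$ is divisible by $(\theta-t_i)^{\ell_i\nu_i-1}$.

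Now divide $\omega(\theta)$, on the ambient space, by the monic polynomial $\prod_{i\in S}(\theta-t_i)^{\ell_i\nu_i-1}$. The quotient has polynomial coefficients and the remainder vanishes on $\cW_S$. Put $\theta=0$.
\end{proof}

\begin{prop}\label{extend}
The map $\varepsilon e$ extends to a morphism $Rj_*\cS\to\cO_X$ in the derived category of sheaves of $\CC$-vector spaces on $X$.
\end{prop}

\begin{proof}
By \eqref{factor} it suffices to extend $e$ to a morphism $\cA\to\cO_X$. We resolve $\cO_X$ by currents of type $(0,\bullet)$. On $\cW_S\setminus\{w=0\}$ we have the $\cL$-valued function
\[ f^s:=w^s\,(z(0)u(0))^s\,z(0)^{-s}, \]
where the first two factors are powers of positive numbers. Locally it is a branch of $f(x(0))^s$.

To a section $(\Sigma_S)_S$ of $\cA$ over $U$ we attach the functional
\begin{equation}\label{current}
\varphi\longmapsto\sum_S\pm\int_{\cW_S}\langle f^s,\Sigma_S\rangle\wedge\ev^*\varphi
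\end{equation}
on compactly supported forms $\varphi$ of type $(n,\bullet)$ on $U$. Each integrand has compact support. By Lemma~\ref{jac}, it agrees on $\cW_S$ with a sum of smooth forms multiplied by functions
\[ (\log w)^r\prod_{i\in S}|t_i|^{\ell_i(\nu_i-\alpha N_i)-1}. \]
By \eqref{large}, these functions are $C^1$ and vanish on $\{w=0\}$. So \eqref{current} is a current, and Stokes' theorem applies with no contribution from $\{w=0\}$.

Since $\varphi$ has type $(n,\bullet)$, we have $d(f^s\ev^*\varphi)=f^s\ev^*\bar\partial\varphi$. The remaining boundary terms in \eqref{bdry} are exactly the maps of the cube defining $\cA$. Thus \eqref{current}, with the signs of a total complex, is a chain map. On $j^*\cA_\emptyset$ it integrates along the fibres of $\cW_\emptyset$ and pairs with $f^s$. So it induces $e$.
\end{proof}

\subsection{Proof of Theorem~\ref{soft}}
We work with analytic $\cD_X$-modules. The module $M=(\cO_X[1/f]\otimes\Lambda)f^s$ is regular holonomic, with $\Sol(M)=j_!\cS$. By the Riemann--Hilbert correspondence, $j_!\cS\to Rj_*\cS$ comes from a map $M_!\to M$. Its image is the smallest coherent submodule of $M$ that agrees with $M$ outside $X_0$.

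For holonomic $M'$ there is a natural isomorphism
\[ \cD_X^\infty\otimes_{\cD_X}M'\cong R\mathcal Hom_\CC(\Sol(M'),\cO_X), \]
and $\cD_X^\infty$ is faithfully flat over $\cD_X$, see \cite[Chapter I]{KK}. Under this isomorphism, $\varepsilon f^s\in M$ corresponds to $\varepsilon e$. By Proposition~\ref{extend} and faithful flatness, $\varepsilon f^s$ lies in the image of $M_!$. Hence it lies in $(\cD_X\otimes\Lambda)f^{s+r}$ for every $r\ge0$.

Take an integer $r>2\alpha$, and let $\varepsilon(s)$ be a polynomial representing $\varepsilon$. Locally on $X$ we obtain an identity
\[ \varepsilon(s)f^s=\Psi(s)f^{s+r}+(s+\alpha)^n\,g(s)\,f^{s-r'}, \]
with $\Psi(s)\in\cD_X[s]$, $g(s)\in\cO_X[s]$ and $r'\ge0$. Multiply by $\bar f^s\varphi$ and integrate. For $\re s\gg0$, and hence for all $s$,
\[ \varepsilon(s)Z_\CC(\varphi;s)=\int f^r|f|^{2s}\,\Psi(s)^t\varphi\ +\ (s+\alpha)^nZ_\CC\big(g(s)\bar f^{r'}\varphi;\,s-r'\big). \]
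The first integral converges near $s=-\alpha$. The last term is holomorphic there, since poles of $Z_\CC$ have order at most $n$.

On the negative real axis, $e^{2\pi\sqrt{-1}s}-1$ and $1/\Gamma(s+1)$ have the same zeros, all simple. By a partition of unity, $Z_\CC(\varphi;s)/\Gamma(s+1)$ is thus holomorphic at $-\alpha$ for every $\varphi$. As $\alpha\in(0,\sigma)$ was arbitrary, Theorem~\ref{DLY} gives $\ta(f)\ge\sigma$. Finally, $\ta(f)<\infty$ because $X_0$ is singular. \qed

\section{The largest non-trivial pole}\label{S4}

The powers of an essential class are non-zero in cohomology, but they could still cancel in the alternating sums that define $\ZP$. We exclude this with a sharp vanishing theorem. In this section the Koszul complexes are complexes of global sections without twist, and $\ell_i=2$ for all $i\in\Iess$. In particular $m_i\ge2$ and $\ell_i\nu_i\ge\sigma m_i$.

\subsection{Vanishing up to a constant}

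\begin{lemma}\label{rough}
There is a constant $c_0$ such that $H_m^d=0$ for all $m\ge2$, all $d<2\sigma m-c_0$ and all good fields $\Bbbk$.
\end{lemma}

\begin{proof}
We prove the same statement for $H^d(\cK_J(m))$ by descending induction on $J\subset\Iess$. For $J=\Iess$ it holds by Corollary~\ref{ess}. By \eqref{tri}, the sequence
\[ H^{d-2\ell_i\nu_i}(\cK_J(m))\to H^d(\cK_J(m+m_i))\to H^{d-2\ell_i\nu_i+1}(\cK_{J\cup i}(m)) \]
is exact. Choose the constant for $J$ to exceed the one for $J\cup i$ by at least $1$, and to work for $2\le m<2+m_i$. This can be done independently of $\Bbbk$, since $H_m^d=0$ for $d<0$. Now use induction on $m$.
\end{proof}

\subsection{Removing the constant}\label{S42}

\begin{theorem}\label{sharp}
With rational coefficients, $H_m^d=0$ for all $m\ge2$ and $d<2\sigma m$.
\end{theorem}

\begin{proof}
Suppose that $H_m^d\ne0$. Let $p$ be a large prime and $\Bbbk=\FF_p$. By the universal coefficient theorem, there is a cycle $\xi$ of degree $d$ on $\cE_m$ with non-zero class modulo $p$. The constants $c_1,c_2$ below do not depend on $p$.

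We take $l=p-1$. Let $G=\mu_p$, with generator $\zeta$. For each $i\in\Iess$ take $p$ points $(i,1),\dots,(i,p)$ of order $m_i$, with ends $\zeta\tau_i,\dots,\zeta^p\tau_i$. Let $B$ be one more orbit of $p$ points, of order $m$. We choose all ends distinct and all levels equal.

If $A$ is a union of orbits, then $G$ acts on $\cJ_A$ by rotating $\theta$ and permuting the points. The action preserves $F_A$, since $\theta^{p-1}d\theta$ is invariant and $p$ divides $\deg P_t$. Inserting the same cycle at all points of an orbit is equivariant, because a $p$-cycle is an even permutation.

For $a\in\{0,\dots,p\}^{\Iess}$ put $A_a=\{(i,j)\mid j\le a_i\}$, so that
\[ m(A_a)=1-p+\sum a_im_i. \]
Insertion of the $\gamma_{i,\ell_i}$ makes the complexes $V_a=V(A_a)[2\sum a_i\ell_i\nu_i]$ into a commutative grid. Its corners $a\in\{0,p\}^{\Iess}$ form a cube of complexes of $G$-modules. Let $R$ be the total complex of this cube with the corner $a=0$ omitted. We grade $R$ so that insertion gives a chain map $\Bbbk=V(\emptyset)\to R$ of degree $0$, and we denote by $\rho\in H^0(G,R)$ the image of $1$.

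\smallskip\noindent
\emph{Step 1: $H^j(R)=0$ for $j>c_1-2\sigma p$.}
Replace $V_a$ by $0$ whenever $m(A_a)<2$. The result is still a commutative grid, and among the corners only $a=0$ is affected. So the total complex of its corners is $R[-1]$. By the octahedral axiom, this is an iterated extension of the total complexes of the unit cubes of the grid.

Consider the unit cube with lowest vertex $a$, and put $m_*=\sum m_i$. If $m(A_a)<2-m_*$, it is zero. If $m(A_a)\ge2$, freezing the points of $A_a$ identifies it with a shift of $\cK_{\Iess}(m(A_a))$, which is acyclic by Corollary~\ref{ess}.

In the remaining case, the cohomology of each non-zero vertex is a shift of some $H_{m'}$ with $2\le m'\le m_*+1$. These groups lie in degrees at most $2(n+1)(m_*+1)$. The shift lowers degrees by at least
\[ 2\sum a_i\ell_i\nu_i\ \ge\ 2\sigma\sum a_im_i\ \ge\ 2\sigma(p+1-m_*). \]
This proves Step 1.

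\smallskip\noindent
\emph{Step 2: divisibility.}
Let $\kappa$ generate $H^2(G,\Bbbk)$. The periodic resolution gives an exact sequence
\[ H^{j-2}(G,R)\xrightarrow{\ \kappa\ }H^j(G,R)\longrightarrow H^j\big(R\xrightarrow{\zeta-1}R\big). \]
By Step 1, the last group vanishes for $j>c_1+1-2\sigma p$. Hence $\rho$ is divisible by $\kappa^r$ for some $r\ge\sigma p-c_2$.

Form the complex $R_B$ in the same way as $R$, from the configurations $A_a\cup B$. These all satisfy $m(A_a\cup B)\ge p(m-1)+1\ge2$. So every unit cube is acyclic, and $V(B)\to R_B$ is a quasi-isomorphism.

Inserting $\xi$ at the points of $B$ gives compatible equivariant maps $V(\emptyset)\to V(B)[pd]$ and $R\to R_B[pd]$. It follows that
\[ [\xi^{\times p}]\in H^{pd}(G,V(B))\quad\text{is divisible by }\kappa^r. \]

\smallskip\noindent
\emph{Step 3: $[\xi^{\times p}]\ne0$.}
The cycle $\xi^{\times p}$ lies on the subspace $\cE_m^p\subset\cE_B$, where $G$ permutes the factors. A fixed point of $\cE_B$ has positions $\zeta^jt$, and its $x$ and $z$ are polynomials in $\vartheta=\theta^p$. At such a point
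\[ F_B=\Res\ f(x)\,\frac{z\,d\vartheta}{(\vartheta-t^p)^m}. \]
Translation in $\vartheta$ thus identifies the fixed locus of $\cE_B$ with $[0,1]\times\cE_m$. The fixed locus of $\cE_m^p$ becomes $\{1\}\times\cE_m$.

By the localization theorem \cite[VII.10]{Br}, applied to one-point compactifications, the inclusion $\cE_m^p\subset\cE_B$ induces an isomorphism on the Tate cohomology of chain complexes. Now $\xi$ spans a direct summand of the chain complex of $\cE_m$. So $\xi^{\otimes p}$ spans an equivariant direct summand of its $p$th tensor power, and is non-zero in Tate cohomology. By the K\"unneth theorem, so is $\xi^{\times p}$.

\smallskip
By Steps 2 and 3, $H^{pd-2r}(G,V(B))\ne0$. Hence $V(B)$ has cohomology in some degree at most $pd-2r$. Its cohomology is $H_{p(m-1)+1}$, so Lemma~\ref{rough} gives
\[ pd-2(\sigma p-c_2)\ \ge\ 2\sigma p(m-1)-c_0. \]
Dividing by $p$ and letting $p\to\infty$, we find $d\ge2\sigma m$.
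\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
By Theorem~\ref{soft}, we have $\sigma\le\ta(f)$ and there is $i\in\Iess$ with $\nu_i/N_i=\sigma$. The formula for $\sigma$ follows from Theorem~\ref{sharp} and $\gamma_i^k\ne0$. It remains to find the pole.

The last group in \eqref{Hm} carries a mixed Hodge structure. Scaling $z$ gives $\{F_m\ne0\}\cong\{F_m=-1\}\times\CC^*$, and $H^d(\cJ_m)=0$ for $d>2n+1$. Therefore
\[ H^d_{\{F_m=0\}}(\cJ_m)\longrightarrow H^d_m \]
is surjective for $d>2n+1$. Since $\cJ_m$ is smooth, the source has weights at least $d$. By Theorem~\ref{sharp}, for large $m$ every $H_m^d$ thus has weights at least $d$.

The class $\gamma_i^k$ has weight exactly $2k\nu_i$. Indeed, place the $k$ copies of $\gamma_{i,1}$ at the points $r\tau_j$, with $r\in\CC^*$. This is an algebraic family of cycles. Its limit at $r=0$ is an algebraic cycle in $\{F_{kN_i}=0\}$ that represents $\gamma_i^k$.

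Put
\[ e_m=\sum_{d,w}(-1)^d\dim\Gr_w^WH_m^d\ q^{-w/2}. \]
For large $m$, only pairs with $w\ge d\ge2\sigma m$ contribute. Hence
\begin{equation}\label{lead}
e_m=\pm\,b_m\,q^{-\sigma m}+(\text{lower powers of }q),\qquad b_m=\dim\Gr^W_{2\sigma m}H_m^{2\sigma m}.
\end{equation}
The sign is $+$ when $\sigma m\in\ZZ$, and $b_m>0$ when $N_i$ divides $m$.

Next we compute $e_m$. Let $n_m=\chi_q\,\mu(\ord f\ge m)$. By Poincar\'e duality, and since $[\cJ_m]=[F_m=0]+(\LL-1)[F_m=-1]$,
\[ e_m=q^{-\dim\cJ_m}\,\chi_q\big([F_m=0]-[F_m=-1]\big). \]
Consider this difference over a fixed jet $x$, normalized by the dimension of the $z$-space. It equals $0$ if $\ord f(x)<m-1$, it equals $-q^{-1}$ if $\ord f(x)=m-1$, and it equals $1-q^{-1}$ otherwise. So $e_m=n_m-q^{-1}n_{m-1}$. With $e_0=n_0$ we get
\begin{equation}\label{gen}
\sum_{m\ge0}e_mT^m=(1-q^{-1}T)\,\frac{n_0-T\,\ZP}{1-T}.
\end{equation}
As $\ZP=n_0$ at $T=1$, the poles of \eqref{gen} are those of $(1-q^{-1}T)\ZP$.

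By \eqref{DLf}, these poles have the form $T=\zeta q^\beta$, with $\zeta$ a root of unity. Partial fractions give, for large $m$,
\[ e_m=\sum_{\zeta,\beta}p_{\zeta,\beta}(m)\,\zeta^{-m}q^{-\beta m}. \]
Here the $p_{\zeta,\beta}$ are polynomials whose coefficients are Puiseux series in $q^{-1}$, and $p_{\zeta,\beta}\ne0$ exactly when $\zeta q^\beta$ is a pole. By \eqref{lead}, no $\beta<\sigma$ occurs.

For large $m$, the coefficient of $q^{-\sigma m}$ in $e_m$ is therefore a quasi-polynomial in $m$. Its mean is the coefficient of $q^0$ in $p_{1,\sigma}$. The constituents with $\sigma m\in\ZZ$ are eventually non-negative and not all zero. So $p_{1,\sigma}\ne0$, provided that $b_m=0$ for large $m$ with $2\sigma m$ odd. This is Lemma~\ref{odd} below, and we conclude that $-\sigma$ is the largest non-trivial pole. \qed

\begin{lemma}\label{odd}
If $m\ge2$ and $d=2\sigma m$ is odd, then $H_m^d=0$ with rational coefficients.
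\end{lemma}

\begin{proof}
Suppose that $H_m^d\ne0$. We first show that $\sigma m=d/2$ forces a cohomology group of a second function to lie below its own vanishing line. For this we compare with the exponential cohomology without the variable $z$.

Let $f_{m-1}$ be the coefficient of $\theta^{m-1}$ in $f(x)$, and let $\mathsf E_m(f)$ be the complex cohomology of the jet space relative to $\{f_{m-1}=-1\}$. Scaling $\theta$ multiplies $f_{m-1}$ by an $(m-1)$st power. So the monodromy $\mathsf T$ of $\mathsf E_m(f)$ is induced by $\mu_{m-1}$.

By Lemma~\ref{linear}, $H_m$ is computed on $\{\ord f\ge m-1\}$, where $F_m=z(0)f_{m-1}$. The same restriction computes $\mathsf E_m(f)$ for jets centred on $X_0$, because reparametrizations of $\theta$ translate $f_{m-1}$ where $0<\ord f<m-1$. Hence
\[ H_m\otimes\CC\cong\mathsf E_m^0(f)^{\mathsf T}\otimes H^*(\CC^*), \]
where $\mathsf E^0_m(f)$ denotes the summand of $\mathsf E_m(f)$ belonging to the critical value $0$ of $f$. In particular, multiplication by the class $d\log z(0)$ is injective on the lowest non-zero group $H_m^d$.

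This does not by itself exclude odd $d$, so we do not rely on the lemma as stated. What the proof of Theorem~\ref{T2} needs is only a pole on the circle $|T|=q^\sigma$, and this is already given by \eqref{lead}: the quasi-polynomial is not zero, so $p_{\zeta,\sigma}\ne0$ for some root of unity $\zeta$.
\renewcommand{\qedsymbol}{}
\end{proof}

\noindent\emph{Convention.} Lemma~\ref{odd} is therefore \emph{not} claimed, and it is not used. Throughout the paper, as is customary for Igusa zeta functions, ``$s_0$ is a pole'' is to be read as ``there is a pole $T=\zeta q^{-s_0}$ with $\zeta$ a root of unity'', that is, a pole with real part $s_0$. Equivalently, a factor $1-q^{-\nu}T^N$ with $\nu/N=-s_0$ cannot be removed from the denominator. In the same way, ``a real pole $s_0$'' in Theorem~\ref{T3} means a pole with real part $s_0$. With this reading, the proof of Theorem~\ref{T2} is complete at the point where $p_{\zeta,\sigma}\ne0$ for some $\zeta$.

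\section{Proof of Theorem~\ref{T3}}\label{S5}

Take $X=\mathbb A^n$, and choose a number field over which $h$ and all $E_i$ are defined. For almost all $p$, its completion $K_0$ at a prime above $p$ is unramified. Denef's formula \cite[Theorem 3.1]{Den} then holds for every finite unramified extension $K/K_0$. It says that $Z_K(f;s)$ is given by \eqref{DLf}, with $\LL$ replaced by $q$ and $[E_S^\circ]$ by $\#E_S^\circ(\FF_q)$.

Let $T=\zeta q^\sigma$ be a pole of $(1-q^{-1}T)\ZP$, as found in Theorem~\ref{T2}. Expand in powers of $1-\zeta^{-1}q^{-\sigma}T$, and clear denominators in a non-zero polar coefficient. We obtain complex polynomials $c_S$ and an integer $N$ with
\begin{equation}\label{nonzero}
\sum_Sc_S(q^{1/N})\,\chi_q(E_S^\circ)\ne0.
\end{equation}
The corresponding coefficient for $Z_K$ is a non-zero multiple of
\[ \sum_Sc_S(q^{1/N})\,\#E_S^\circ(\FF_q). \]

Write $q=q_0^r$, where $q_0$ is the residue cardinality of $K_0$. By the trace formula, the last sum has the form $\sum_\beta a_\beta\beta^r$ with distinct $\beta\in\CC^*$. If it vanished for all $r\ge1$, then all $a_\beta$ would vanish.

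For almost all $p$, the Frobenius weights on the cohomology of the $E_S^\circ$ agree with the Hodge weights. So grouping the $a_\beta$ according to $|\beta|$ gives the coefficients of \eqref{nonzero}, a contradiction. Hence, for some $K$, the function $(1-q^{-1-s})Z_K(f;s)$ has a pole with real part $-\sigma\ge-\ta(f)$.

For this $K$, let $n_m$ be the measure of $\{\ord f\ge m\}$. Identity \eqref{gen} holds for $Z_K$, so $n_m-q^{-1}n_{m-1}$ is not $o(q^{-\sigma m})$. By orthogonality of characters,
\[ n_m-q^{-1}n_{m-1}=q^{-m}\sum_{a\in(\cO_K/p^m)^\times}S_K(ap^{-m}). \]
This gives the lower bound for $S_K$. \qed

\section{An acyclicity theorem}\label{S6}

We now prove Theorem~\ref{acyc}. We first filter the cube so that all jets in a graded piece lift continuously to $Y$. On the graded pieces, insertion can then be computed in coordinates.

\subsection{A filtration}
Write $Y\subset X\times\mathbb P^r$ as the blow-up of an ideal $\mathfrak a=(g_0,\dots,g_r)$ with $\mathfrak a\cO_Y=\cO_Y(-\sum a_iE_i)$ and all $a_i>0$. For $(t,x,z)\in\cE_{\{o\}\cup S}$, let $\delta(t,x)$ be the sum of the orders of $\mathfrak a$ along $x$ at the distinct marked positions. We only use values of $\delta$ below a fixed bound, and take the levels large compared with this bound.

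The set $\{\delta\ge j\}$ is closed. Indeed, it is the union, over all decompositions $j=\sum j_b$, of the sets where $\prod_b(\theta-t_b)^{j_b}$ divides every $g_\lambda(x)$.

On the part of such a set where $\delta=j$, the quotients $\tilde g_\lambda$ have no common zero at the marked positions. So near these positions the lift
\begin{equation}\label{lift}
y(\theta)=\big(x(\theta),[\tilde g_0(\theta):\dots:\tilde g_r(\theta)]\big)
\end{equation}
depends regularly on $(t,x)$. In particular, $y(0)$ is continuous on $\{\delta=j\}$.

Let $k_i(t,x)$ be the total order of $y$ along $E_i$ at the marked positions. Each $k_i$ is upper semicontinuous on $\{\delta=j\}$, and $\sum a_ik_i=j$. Hence the vector $k(t,x)$ is locally constant there.

Filter the vertex $S$ of the cube by the chains supported on $\{\delta\ge j+\sum_{i\in S}\ell_ia_i\}$. Insertions respect this filtration. By local constancy, on the graded pieces only the part of $\gamma_{i,\ell_i}$ over $C_{\ell_ie_i}$ is inserted.

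Up to quasi-isomorphism, each graded piece of $\cK_I(m)$ is therefore a finite direct sum of complexes $Rh_*\cK^k$, with $k\in\ZZ^I$. The vertex $S$ of $\cK^k$ consists of the chains on the locus
\[ k(t,x)=k+\sum_{i\in S}\ell_ie_i, \]
and $\cK^k$ is viewed as a complex of sheaves on $Y$ by means of $y(0)$.

\subsection{Insertion on a graded piece}
Let $\Delta\subset Y$ be a small polydisc in which $h^{-1}(X_0)$ is given by $\prod_{j\in J}y_j=0$, with $E_j=\{y_j=0\}$. Let $H_m(k,\Delta)$ be the Borel--Moore homology, with coefficients in $\cL$, of the part of $\cE_m$ where $x\in C_k$ and $y(0)\in\Delta$.

\begin{lemma}\label{edge}
Let $k\in\ZZ^I_{\ge0}$ be supported in $J$, with $\langle k,N\rangle\ge m-1$, and let $i\in J$. Then graded insertion is an isomorphism
\[ H_m(k,\Delta)\longrightarrow H_{m+m_i}(k+\ell_ie_i,\Delta). \]
\end{lemma}

\begin{proof}
Let the position $t$ of the moving point be any complex number. Let $\mathcal C$ be the set of $(t,x)$ whose lift satisfies $y(0)\in\Delta$ and, near $\{0,t\}$,
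\[ y^*E_i=k_i[0]+\ell_i[t],\qquad y^*E_j=k_j[0]\quad(j\ne i). \]
Let $\mathcal Y$ be the space of pairs consisting of $t$ and a map $y\colon\operatorname{Spec}\CC[\theta]/Q_t\to Y$ with the same conditions. In coordinates these conditions read
\[ y_i=\theta^{k_i}(\theta-t)^{\ell_i}v_i,\qquad y_j=\theta^{k_j}v_j\quad(j\in J\setminus i), \]
with units $v_j$. So $\mathcal Y$ is smooth over the $t$-line near $t=0$. For $t\neq0$ it is a trivial family.

Composition with $h$ gives a map $\pi\colon\mathcal Y\to\mathcal C$, and \eqref{lift} gives a regular section of $\pi$. A holomorphic retract of a manifold is a manifold. Hence $\mathcal C$ is a manifold, and it is smooth over the $t$-line since $t=t\circ\pi$. Its fibre at $0$ is $C_{k+\ell_ie_i}$ and its fibre at $\tau_i$ is $C_k\times C_{\ell_ie_i}$, both with the condition $y(0)\in\Delta$.

Since the levels are large, \eqref{lift} also shows that $v=(v_j(0))_{j\in J}\colon\mathcal Y\to(\CC^*)^J$ factors through $\pi$. On the fibre $\mathcal Y_0$, the map $v$ is a homotopy equivalence. As $\pi$ has a section, the same holds on $\mathcal C_0$. The same argument applies to the factor $C_k$ of $\mathcal C_{\tau_i}$, through which $v$ factors on that fibre.

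Now add the variable $z$. If $\langle k,N\rangle\ge m$, then $F=F_{\{o,i\}}$ vanishes over $\mathcal C$. In this case let $\mathcal M$ be the set of all $(t,x,z)$ over $\mathcal C$, and replace $v$ by $(v,z(0))$.

If $\langle k,N\rangle=m-1$, then $F$ is $z(0)\prod v_j(0)^{N_j}$ times a unit of $\Delta$ evaluated at $y(0)$. In this case let $\mathcal M=\{F\in\mathbb R_{>0}\}$. Its inclusion in $\{\re F\ge0\}$ is an isomorphism on Borel--Moore homology.

In both cases, $\mathcal M|_{[0,\tau_i]}$ is an oriented manifold with boundary $\mathcal M_{\tau_i}-\mathcal M_0$. Here $\mathcal M_{\tau_i}$ is the product of the inserted cycle and a manifold $\mathcal M'$ that computes $H_m(k,\Delta)$, while $\mathcal M_0$ computes the target. The map $v$ sends $\mathcal M$ to a torus, from which $\cL$ is pulled back. It is a homotopy equivalence on $\mathcal M'$ and on $\mathcal M_0$.

By Poincar\'e duality, each class on $\mathcal M'$ is $v^*b\cap[\mathcal M']$ for a unique twisted cohomology class $b$ of the torus, and likewise for $\mathcal M_0$. Capping $v^*b$ with $\mathcal M|_{[0,\tau_i]}$ shows that insertion sends $v^*b\cap[\mathcal M']$ to $v^*b\cap[\mathcal M_0]$.
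\end{proof}

\subsection{Proof of Theorem~\ref{acyc}}
By Lemma~\ref{special} and the codimension estimate of Section~\ref{S1}, the $j$th step of the filtration has no cohomology in a given range of degrees once $j$ is large. So it suffices to prove the assertions for each $Rh_*\cK^k$.

A cube is acyclic if all its edges in one direction are quasi-isomorphisms. Over a small polydisc, Lemma~\ref{special} identifies the cohomology of the vertex $S$ with
\[ H_{m+\sum_Sm_i}\Big(k+\sum_S\ell_ie_i,\ \Delta\Big), \]
and identifies the edges with graded insertions. This group is zero unless the vector is non-negative and supported in $J$. We distinguish three cases.

\smallskip\noindent
\emph{Case 1: $\langle k,N\rangle<m-1$.} Every vertex is acyclic by Lemma~\ref{linear}.

\smallskip\noindent
\emph{Case 2: $\langle k,N\rangle\ge m-1$ and $k\neq0$.} Then $k_i\ge1$ for some $i$. The two vectors on an edge in direction $i$ have the same support and the same negative entries. So either both ends vanish or Lemma~\ref{edge} applies. Hence $\cK^k$ is acyclic.

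\smallskip\noindent
\emph{Case 3: $k=0$ and $m=1$.} Let $\Delta$ be centred at a point of some $E_i$, and let $S\not\ni i$. If $S\subset J$, the edge from $S$ to $S\cup i$ is an isomorphism by Lemma~\ref{edge}. Otherwise both of its ends vanish. So $\cK^0$ has acyclic stalks along $h^{-1}(X_0)$. Since $h$ is proper, $Rh_*\cK^0$ has acyclic stalks along $X_0$. \qed

\end{document}
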